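\documentclass{siamltex}
\usepackage{amsmath}

\def\ouralg{{PACE}}
\def\one{{\bf 1}}

\begin{document}

\title{On-Line Rank-Sum Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the secretary problem in which $k$ of $n$ randomly
ordered items must be selected on-line, from relative ranks alone, so
as to minimize the expected sum of the $z$th powers of their final
ranks ($z\geq 1$).  Ajtai, Megiddo, and Waarts showed that the on-line
cost exceeds the off-line cost by $O(k^{z+1/2}\log k)$.  We determine
the true size of this excess, including its leading constant.

First, we prove that for all $n$ and $k$ the optimal on-line cost is
$k^{z+1}/(z+1)+z(1-k/n)k^z\ln k+O(k^z)$.  One simple algorithm attains
this bound for every $z$ at once.

Second, we let $n$ tend to infinity, which is the worst case, and find
the coefficient of $k^z$ as well.  For the plain sum of ranks the
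optimal cost is $k^2/2+k\ln k+(\gamma_1+o(1))k$, where
$\gamma_1\approx 1.065$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ON-LINE RANK-SUM MINIMIZATION}{ON-LINE RANK-SUM MINIMIZATION}

\section{Introduction}
This paper concerns the problem of choosing $k$ items from a stream of
$n$ so that the chosen items have small ranks.  The items arrive in
uniformly random order.  The {\em final rank} $r_i$ of the $i$th item
is its rank among all $n$ items, with rank 1 the best, and its
{\em relative rank} $x_i$ is its rank among the first $i$.  An on-line
algorithm knows $n$ and $k$, may use random bits, and sees
$x_1,x_2,\ldots,x_n$ in turn.  It must select or discard each item on
arrival, and must select exactly $k$ in all.  For a fixed real
$z\geq1$, its {\em cost} is the sum of $r_i^z$ over the selected items.
We write $R_z(n,k)$ for the least possible expected cost.

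The case $k=1$ is a classical form of the secretary problem.  Chow,
Moriguti, Robbins, and Samuels~\cite{cmrs} proved that $R_1(n,1)$
increases to about $3.8695$, and Robbins~\cite{robbins} treated rising
factorial powers of the rank.  For general $k$, backward induction
describes an optimal algorithm but does not reveal how well it
performs.  Ajtai, Megiddo, and Waarts~\cite{amw} gave explicit
algorithms showing that, for all $n\geq k\geq2$,
\[ R_z(n,k)\leq\frac{k^{z+1}}{z+1}+O(k^{z+1/2}\log k). \]
They compared this with the off-line cost, $k^{z+1}/(z+1)+O(k^z)$.  To
our knowledge, the gap between these two bounds has remained open.

For two other objectives with $k$ choices, the order of the loss is
known.  The best ratio for the total weight of the selected items is
$1-\Theta(k^{-1/2})$~\cite{kleinberg}, and the best selection
probability that can be guaranteed to each of the top $k$ items is
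$1-\Theta(\sqrt{(\log k)/k})$ when $n\geq2k$~\cite{abdi}.  The relative
loss for rank sums turns out to be much smaller.  It resembles the
logarithmic regret that arises when numerical values are visible and
come from a smooth distribution~\cite{bray,lueker}.

Our approach comes from the work of Kao and Tate~\cite{kt} on
maximizing differences of ranks.  They use the facts that the $x_i$ are
independent and that $E[r_i|x_i]=\frac{n+1}{i+1}x_i$ to amortize the
profit of an arbitrary algorithm over time, in such a way that each
step can be optimized by itself.  In our problem the quota of $k$
selections ties the steps together.  We separate them again by paying
the algorithm a random price for each selection, chosen so that the
expected total payment is the same for all algorithms.  Such martingale
payments are a standard tool in optimal stopping and stochastic
control~\cite{bss,rogers}.  The work here lies in finding a price, and
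an algorithm, whose costs agree step by step.

We consider two settings:
\begin{itemize}
\item Sequences of any length: both $n$ and $k$ are arbitrary, and the
bounds must hold uniformly.
\item Very long sequences: the quantity of interest is
$R_z(k)=\lim_{n\rightarrow\infty}R_z(n,k)$, which is the best guarantee
that does not depend on $n$.
\end{itemize}

For the first setting, we prove in \S\ref{sec:any} that
\[ R_z(n,k)=\frac{k^{z+1}}{z+1}+z\Big(1-\frac kn\Big)k^z\ln k+O(k^z). \]
This lowers the excess in~\cite{amw} by a factor of order $\sqrt k$ and
gives a matching lower bound.  Half of the logarithmic term is paid
early, when relative ranks say little about final ranks.  The other
half is paid late, when few steps remain in which to meet the quota.

For the second setting, we prove in \S\ref{sec:long} that
\[ R_z(k)=\frac{k^{z+1}}{z+1}+zk^z\ln k+(\gamma_z+o(1))k^z \]
for an explicitly defined constant $\gamma_z$.

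\section{Selection from Sequences of Any Length}
\label{sec:any}
This section treats all $1\leq k\leq n$.  Unless stated otherwise,
constants in $O(\cdot)$ depend only on $z$.  We use the notation
\[ p=\frac kn,\qquad \ell_i=n-i+1,\qquad
   \varepsilon_i=\frac1{pi},\qquad \delta_i=\frac1{p\ell_i},\qquad
   [x]_w=\frac{\Gamma(x+w)}{\Gamma(x)}. \]
Thus $\ell_i$ items remain when step $i$ begins, and
$\varepsilon_i\geq 1/k$.  We also need the function
\[ h(y)=\frac{y^{z+1}}{z+1}-y+\frac z{z+1}\qquad(y\geq0). \]
Since $h(1)=0$ and $h'(y)=y^z-1$, we have
\begin{equation}\label{eq:h}
 h(y)\geq\frac{(y-1)^2}2,\qquad
 h(y)=\frac z2(y-1)^2+O\big(|y-1|^3(1+y)^z\big).
\end{equation}

The $x_i$ are independent, and $x_i$ is uniform on $\{1,\ldots,i\}$.
The final rank $r_i$ is determined by $x_i,\ldots,x_n$, so the pair
$(x_i,r_i)$ is independent of $x_1,\ldots,x_{i-1}$.  Let
$U_1,\ldots,U_n$ be further independent variables, uniform on $(0,1)$,
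and put
\[ \xi_i=(x_i-U_i)/i . \]
The $\xi_i$ are independent and uniform on $(0,1)$.  For an integer $m$,
we have $x_i\leq m$ if and only if $\xi_i\leq m/i$.

\subsection{Off-line Cost and the Cost of a Step}
An off-line algorithm takes the $k$ best items and pays
$\sum_{j\leq k}j^z=k^{z+1}/(z+1)+k^z/2+O(k^{z-1})$.

An on-line algorithm that selects item $i$ pays $g_i(x_i)$ in
conditional expectation, where $g_i(x)=E[r_i^z|x_i=x]$ is increasing in
$x$.  Let $V_i(K)$ be the least expected cost of making $K$ selections
in steps $i,\ldots,n$, with $V_i(K)=\infty$ unless $0\leq K\leq\ell_i$.
Independence gives, for $0\leq K\leq \ell_i$,
\begin{equation}\label{eq:dp}
 V_i(K)=E\big[\min\{V_{i+1}(K),\ g_i(x_i)+V_{i+1}(K-1)\}\big].
\end{equation}
Hence some optimal algorithm is a deterministic {\em threshold
algorithm}.  By this term we mean an algorithm that fixes an integer
$m_i\in\{0,\ldots,i\}$ before looking at $x_i$, and selects item $i$ if
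and only if $x_i\leq m_i$.

The expected cost of a threshold algorithm is $\sum_iE[C_i(m_i)]$,
where
\[ C_i(m)=E[r_i^z\one\{x_i\leq m\}]. \]
We call $y_i=m_i\varepsilon_i$ the {\em rate} at step $i$.  Given $m_i$,
the item is selected with probability $py_i$, so an algorithm running
at rate 1 is on pace to meet its quota.  The next lemma is proved in
Appendix A.

\begin{lemma}\label{lem:step}
Let $m\in\{0,\ldots,i\}$ and $y=m\varepsilon_i$.  Then
\begin{gather}
 \frac{C_i(m)}{pk^z}=\frac{y^{z+1}}{z+1}
  +\frac{y^z}2\Big(z(1-py)\Big(\varepsilon_i-\frac1k\Big)+\frac1k\Big)
  +O(y^{z-1}\varepsilon_i^2),\label{eq:step}\\
 \frac{y^{z+1}}{z+1}\leq\frac{C_i(m)}{pk^z}\leq O(y^{z+1}),
  \label{eq:crude}\\
 0\leq E\big[([r_i]_z-r_i^z)\one\{x_i\leq m\}\big]\leq O(k^zy^z/n).
  \label{eq:rising}
\end{gather}
\end{lemma}

\subsection{On-line Analysis}
Let $L=\lfloor n/(2k)\rfloor$.  We call the first $L$ steps
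{\em opening} steps, the last $L$ {\em closing} steps, and the rest
{\em middle} steps.  Let $K_i$ be the number of selections still owed
when step $i$ begins.  Algorithm \ouralg\ selects item $i$ if and only
if $\xi_i\leq b_i$, where
\[ b_i=\begin{cases}
  0&\text{in an opening step,}\\
  K_i/\ell_i&\text{in a middle step, or a closing step with
    $K_i\in\{0,\ell_i\}$,}\\
  \min\{1,L/\ell_i^2\}&\text{in any other closing step.}
 \end{cases} \]
Since $k\leq n-L$, we always have $0\leq K_i\leq\ell_i$, and exactly $k$
items are selected.  The rule $K_i/\ell_i$ is that of selection
sampling~\cite[\S3.4.2]{knuth}.  Note that \ouralg\ does not depend
on $z$.

The test $\xi_i\leq b_i$ is the threshold test with
$m_i=\lfloor ib_i+U_i\rfloor$.  Therefore
\begin{equation}\label{eq:round}
 E[y_i|\xi_1,\ldots,\xi_{i-1}]=b_i/p,\qquad
 |y_i-b_i/p|\leq\varepsilon_i,
\end{equation}
and $y_i=0$ when $b_i=0$.

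For a middle step put $\theta_i=\varepsilon_i+\delta_i$ and
$\eta_i=\theta_i^{3/2}+1/k$.  Over the middle steps both $i$ and
$\ell_i$ range from $L+1$ to $n-L$, and $\frac12<p(L+1)\leq\frac32$.
It follows that $\theta_i<4$ and
\begin{equation}\label{eq:sums}
 \sum_{i\ {\rm middle}}p\theta_i=2\ln k+O(1),\qquad
 \sum_{i\ {\rm middle}}p\eta_i=O(1).
\end{equation}

\begin{lemma}\label{lem:upper}
For every $z\geq1$, the expected cost of \ouralg\ is at most
\[ \frac{k^{z+1}}{z+1}+z(1-p)k^z\ln k+O(k^z). \]
\end{lemma}

\begin{proof}
For $L<i\leq n-L+1$, the variable $K_i$ is distributed as the number of
elements $\geq i$ in a uniformly random $k$-subset of
$\{L+1,\ldots,n\}$.  It is thus hypergeometric, with mean
$\nu_i=k\ell_i/(n-L)$.  By a theorem of
Hoeffding~\cite[Theorem~4]{hoeffding}, $E[f(K_i)]\leq E[f(Y)]$ for every
continuous convex $f$, where $Y$ is binomial with $\ell_i$ trials and
mean $\nu_i$.  Opening steps cost nothing, which leaves two cases.

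\begin{description}
\item[Case 1: middle steps.]
Here $b_i/p=\delta_iK_i$, $\nu_i>\frac12$, and
$\delta_i\nu_i=n/(n-L)\in[1,1+1/k]$.  The binomial comparison gives
${\rm Var}\,K_i\leq(1-p)\nu_i$ and $E|K_i-\nu_i|^d=O_d(\nu_i^{d/2})$ for
every $d\geq1$.  With (\ref{eq:round}) we obtain
\begin{gather*}
 E[y_i]=1+O(1/k),\qquad E(y_i-1)^2\leq(1-p)\delta_i+O(\eta_i),\\
 E|y_i-1|^d=O_d(\theta_i^{d/2}).
\end{gather*}
Expanding (\ref{eq:step}) around $y=1$ by means of (\ref{eq:h}),
\begin{align*}
 \frac{C_i(m_i)}{pk^z}={}&\frac1{z+1}+(y_i-1)+\frac z2(y_i-1)^2
   +\frac z2(1-p)\varepsilon_i\\
 &+O\Big((1+y_i)^z\big(|y_i-1|^3+\varepsilon_i|y_i-1|
   +\varepsilon_i^2+1/k\big)\Big).
\end{align*}
The last term has expectation $O(\eta_i)$ by the Cauchy--Schwarz
inequality.  Hence
\[ \frac{E[C_i(m_i)]}{pk^z}\leq
   \frac1{z+1}+\frac z2(1-p)\theta_i+O(\eta_i). \]
By (\ref{eq:sums}), the middle steps together obey the bound in the
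lemma.

\item[Case 2: closing steps.]
We show that these cost $O(k^z)$ in total.  We may assume $L\geq1$.
Then $\frac14<pL\leq\frac12$, and $\varepsilon_i\leq2$ in every closing
step.  Write $K(\ell)$ for the number of selections owed when $\ell$
items remain.  Since $E[K(L)]\leq1$, the binomial comparison gives
$E[e^{K(L)}]\leq e^{e-1}$.

Let $\ell^*=\lceil\sqrt L\rceil$ and $\ell^*\leq\ell\leq L$.  Let $S$
count the steps $j$ with $\ell<\ell_j\leq L$ and $\xi_j\leq L/\ell_j^2$.
Each such item is selected unless the quota is already met, so
$K(\ell)\leq(K(L)-S)^+\leq e^{K(L)-S}$.  Now $S$ is independent of
$K(L)$ and is a sum of independent indicators, with
$E[S]\geq L/(2\ell)-1$.  Thus $E[e^{-S}]\leq e^{-E[S]/2}$, and
\[ E[K(\ell)]=O(e^{-L/(4\ell)}). \]

Call a step {\em forced} if $K_i=\ell_i$.  In an unforced step with
$\ell_i=\ell\geq\ell^*$, the rate is at most $6(L/\ell)^2$, and it is
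zero if $K(\ell)=0$.  By (\ref{eq:crude}), such a step contributes
\[ O\big(pk^z(L/\ell)^{2z+2}e^{-L/(4\ell)}\big)=O(pk^z). \]
There are at most $L$ of these steps, for a total of $O(k^z)$.

At most $K(\ell^*)$ selections are made with $\ell_i<\ell^*$.  Forced
selections with $\ell_i\geq\ell^*$ number at most $K(L)$, and occur only
if $K(L)\geq\sqrt L$.  The expected number of selections of these two
kinds is therefore $O(e^{-\sqrt L/8})$.  Each costs at most
$n^z\leq(4kL)^z$, so they too contribute $O(k^z)$.
\end{description}
Adding the two cases proves the lemma.
\qquad\end{proof}

\subsection{Optimality of the On-Line Algorithm}
We now show that no algorithm improves on \ouralg\ by more than
$O(k^z)$.  Let $M_0=0$ and
\[ M_i=\begin{cases}
  M_{i-1}-\delta_i(\one\{\xi_i\leq p\}-p)&\text{if $i$ is a middle step,}\\
  M_{i-1}&\text{otherwise.}\end{cases} \]
The {\em price} at step $i$ is $\Lambda_i=k^z(1+zM_i)$.  It is a
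martingale that falls when a good item arrives and rises otherwise, and
it does not depend on any algorithm.

Given a deterministic algorithm, let $I_i$ indicate that it selects item
$i$, and define the {\em amortized cost} of step $i$ to be
$A_i=(r_i^z-\Lambda_i)I_i$.  As $I_i$ is a function of
$\xi_1,\ldots,\xi_i$, we have $E[\Lambda_iI_i]=E[\Lambda_nI_i]$.  Since
$\sum_iI_i=k$ and $E[\Lambda_n]=k^z$,
\begin{equation}\label{eq:amort}
 E\Big[\sum_{i=1}^nr_i^zI_i\Big]=k^{z+1}+\sum_{i=1}^nE[A_i].
\end{equation}
We can now ignore the quota and minimize each $E[A_i]$ separately,
using the following inequality.

\begin{lemma}\label{lem:min}
For all $y\geq0$, $\mu\geq0$, and $0\leq\tau\leq B$,
\[ h(y)-\mu|y-1|-\tau(1+y)^z\geq-\frac{\mu^2}{2z}-O(\mu^3+\tau), \]
where the constant depends only on $z$ and $B$.
\end{lemma}

\begin{proof}
Put $\omega=|y-1|$.  Because $h$ grows like $y^{z+1}$, we have
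$B(1+y)^z\leq h(y)/2+O(1)$, and hence
$\tau(1+y)^z\leq h(y)/2+O(\tau)$.  By (\ref{eq:h}), the left side is at
least $\omega^2/4-\mu\omega-O(\tau)$.  This suffices if
$\omega\geq4\mu$.  It also suffices if $\mu\geq1$, since then
$\omega^2/4-\mu\omega\geq-\mu^2\geq-\mu^3$.  In the remaining case
$\omega<4\mu<4$, and (\ref{eq:h}) shows that the left side is at least
$\frac z2\omega^2-\mu\omega-O(\mu^3+\tau)$.  Minimizing over $\omega$
gives the claim.
\qquad\end{proof}

\begin{theorem}\label{thm:main}
For every $z\geq1$ and all $1\leq k\leq n$,
\[ R_z(n,k)=\frac{k^{z+1}}{z+1}+z\Big(1-\frac kn\Big)k^z\ln k+O(k^z). \]
In particular, \ouralg\ is within $O(k^z)$ of optimal for every $z$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives the upper bound.  For the lower bound, we
apply (\ref{eq:amort}) to an optimal deterministic threshold algorithm.

\begin{description}
\item[Case 1: middle steps.]
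Condition on $\xi_1,\ldots,\xi_{i-1}$.  This fixes $M=M_{i-1}$ and the
rate $y\in[0,1/p]$, and $I_i=\one\{\xi_i\leq py\}$.  Let $a_i$ be the
conditional expectation of $A_i/(pk^z)$.  Then
\[ a_i=\frac{C_i(m_i)}{pk^z}-y-zMy+z\delta_i\big(\min\{y,1\}-py\big). \]
Checking $y\leq1$ and $y\geq1$ separately shows that
\[ \min\{y,1\}-py\geq1-p-|y-1|,\qquad y^z(1-py)\geq1-p-z|y-1|. \]
Together with (\ref{eq:step}), these give
\begin{align*}
 a_i\geq{}&-\frac z{z+1}-zM
  +z(1-p)\Big(\frac{\varepsilon_i}2+\delta_i\Big)\\
  &+h(y)-\mu|y-1|-\tau(1+y)^z,
\end{align*}
where $\mu=z|M|+z^2\theta_i$ and $\tau=O(\varepsilon_i^2+1/k)=O(1)$.

The variable $M$ is a sum of independent terms of mean zero, each at
most $\delta_i$ in absolute value.  Hence $E[M]=0$ and
\begin{gather*}
 E[M^2]\leq\frac{1-p}p\sum_{\ell>\ell_i}\frac1{\ell^2}
   \leq(1-p)\delta_i,\\
 E[M^4]\leq3E[M^2]^2+\delta_i^2E[M^2]=O(\delta_i^2).
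\end{gather*}
It follows that $E[\mu^2]\leq z^2(1-p)\delta_i+O(\eta_i)$ and
$E[\mu^3]=O(\eta_i)$.  Lemma~\ref{lem:min} now yields
\[ \frac{E[A_i]}{pk^z}\geq
   -\frac z{z+1}+\frac z2(1-p)\theta_i-O(\eta_i). \]

\item[Case 2: opening and closing steps.]
Here $\Lambda_i=\Lambda_{i-1}$ is independent of $r_i$, which is uniform
on $\{1,\ldots,n\}$.  Also
$E[M_i^2]\leq p^{-1}\sum_{\ell>L}\ell^{-2}\leq4$.  Since $1+1/z\leq2$,
\[ E[A_i]\geq-E(\Lambda_i-r_i^z)^+
   \geq-\frac1nE\big[(\Lambda_i^+)^{1+1/z}\big]\geq-O(pk^z). \]
There are $2L\leq1/p$ such steps, so their total is at least $-O(k^z)$.
\end{description}
Substituting both cases in (\ref{eq:amort}) and using (\ref{eq:sums}),
the expected cost is at least
$k^{z+1}-\frac z{z+1}k^{z+1}+z(1-p)k^z\ln k-O(k^z)$, as required.
\qquad\end{proof}

Because the theorem is uniform in $k$, it also applies to on-line
ranking, where each item must be given a distinct position
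$\pi_i\in\{1,\ldots,n\}$ on arrival.  Assadi, Balkanski, and Paes
Leme~\cite{abp} showed that the optimal expected number of inversions
is $\Theta(n^{3/2})$.  For squared error we obtain the leading constant.

\begin{corollary}
The least value of $E[\sum_i(\pi_i-r_i)^2]$ over all on-line ranking
algorithms is $\frac13n^2\ln n+O(n^2)$.
\end{corollary}

\begin{proof}
For any two permutations $\pi$ and $r$,
\[ \sum_{i=1}^n(\pi_i-r_i)^2
   =2\sum_{k=1}^n\Big(\sum_{i:\,\pi_i\leq k}r_i-\frac{k(k+1)}2\Big). \]
The items with $\pi_i\leq k$ form an on-line selection of $k$ items, so
the expectation is at least $2\sum_k(R_1(n,k)-k(k+1)/2)$.  By
Theorem~\ref{thm:main}, this sum is $\frac13n^2\ln n+O(n^2)$.

The bound is attained by the nesting property of sequential
assignment~\cite{dlr}, which we recall.  By (\ref{eq:dp}) and induction,
$V_i$ is an average of min-plus convolutions of convex sequences, and so
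is convex.  The optimal threshold is therefore nondecreasing in the
number of selections owed.  Run the optimal algorithms for quotas $k-1$
and $k$ together.  They act alike until the second selects an item that
the first rejects, and they act alike from then on.  Give that item
position $k$.
\qquad\end{proof}

\section{Selection from Very Long Sequences}
\label{sec:long}
This section finds the third term of the optimal cost as
$n\rightarrow\infty$.

We first note that $R_z(n,k)\leq R_z(n+1,k)$.  Given $n$ items, insert a
dummy worst item at a random position and run an algorithm for $n+1$
items.  Select every real item that it selects, and also select whenever
the number owed equals the number of real items left.  At worst this
replaces the dummy by a better item.  Thus
$R_z(k)=\lim_nR_z(n,k)=\sup_nR_z(n,k)$ exists, and it is finite by
Theorem~\ref{thm:main}.

Two constants enter the answer.  For the first, let $d_0=0$, and for
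$K\geq1$ let $d_K$ be the unique positive solution of
\begin{equation}\label{eq:d}
 d_K^{z+1}-(z+1)d_K^z=d_{K-1}^{z+1}.
\end{equation}
Then $d_{K-1}=d_K(1-(z+1)/d_K)^{1/(z+1)}$, so
\[ 1\leq d_K-d_{K-1}=1+\frac z{2d_K}+O(d_K^{-2}). \]
Hence $d_K-K$ is nonnegative, nondecreasing, and $O(\ln(K+1))$.
Substituting this back shows that the limit
\[ \kappa_z=\lim_{K\rightarrow\infty}\Big(d_K-K-\frac z2\ln K\Big) \]
exists.  The second constant is
\[ \alpha_z=\lim_{X\rightarrow\infty}
   \Big(\sum_{x=1}^X\ln\frac{[x]_z}{x^z}-\frac{z(z-1)}2\ln X\Big), \]
which exists by (\ref{eq:stirling}) in Appendix A.  For integer $z$ it
equals $-\ln(0!\,1!\cdots(z-1)!)$.

In the rest of this section $k\rightarrow\infty$, and each estimate is
meant to hold for all $n$ that are sufficiently large in terms of $k$.
Put
\[ X=\lceil k^{3/4}\rceil,\qquad t=[X]_z^{1/z}/k,\qquad
   i_0=\lfloor tn\rfloor . \]
Then $kt=X+(z-1)/2+o(1)$ and $t\sim k^{-1/4}$.  We call step $i$
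{\em early} if $i\leq i_0$, and {\em late} otherwise.

\subsection{Analysis of the Late Steps}
The late steps behave much like a problem with visible values.  Let
$W(\ell,K)$ be the least expected sum of $z$th powers when $K$ out of
$\ell$ independent uniform numbers in $(0,1)$ are selected on-line.  For
$z=1$ this problem goes back to Moser~\cite{moser} and to Gilbert and
Mosteller~\cite{gm}.  We include a proof of the limit that we need.

\begin{lemma}\label{lem:W}
For fixed $K$, $\ \lim_{\ell\rightarrow\infty}\ell^zW(\ell,K)=c_K$, where
$c_K=d_K^{z+1}/(z+1)$.
\end{lemma}

\begin{proof}
We use induction on $K$; the case $K=0$ is trivial.  For $\ell\geq K$,
the difference $\Delta=W(\ell,K)-W(\ell,K-1)$ lies in $[0,1]$, since a
strategy can omit its last selection, or add one by selecting whenever
forced.  Conditioning on the first number gives
\[ W(\ell+1,K)=W(\ell,K)-\int_0^1(\Delta-s^z)^+ds
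   =W(\ell,K)-\frac z{z+1}\Delta^{1+1/z}. \]
With $v_\ell=\ell^zW(\ell,K)>0$ and $v'_\ell=\ell^zW(\ell,K-1)$, this
reads
\[ \frac{v_{\ell+1}}{v_\ell}
   =\Big(1+\frac1\ell\Big)^z\Big(1-\frac z\ell Q(v_\ell,v'_\ell)\Big),
   \qquad Q(v,v')=\frac{((v-v')^+)^{1+1/z}}{(z+1)v}. \]
The function $Q$ is continuous and nondecreasing in $v$, strictly so for
$v>v'$.  Moreover, $Q(c_K,c_{K-1})=1$ by (\ref{eq:d}), and
$v'_\ell\rightarrow c_{K-1}$.

Fix a small $\sigma>0$.  There is a $\sigma'>0$ such that, for large
$\ell$, $\ln v_\ell$ falls by at least $\sigma'/\ell$ when
$v_\ell\geq c_K+\sigma$ and rises by at least $\sigma'/\ell$ when
$v_\ell\leq c_K-\sigma$.  It never rises by more than $z/\ell$.  As
$\sum1/\ell$ diverges, $\limsup v_\ell\leq c_K+\sigma$.  So $Q$ stays
bounded, every change in $\ln v_\ell$ is $O_K(1/\ell)$, and likewise
$\liminf v_\ell\geq c_K-\sigma$.
\qquad\end{proof}

For a threshold algorithm, define
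\begin{equation}\label{eq:P}
 P=pk^z\sum_{i>i_0}\frac{E[y_i^{z+1}]}{z+1}.
\end{equation}
This is the first term of (\ref{eq:step}), summed over the late steps.
The next lemma accounts for the other terms.

\begin{lemma}\label{lem:late}
If a threshold algorithm satisfies
$\frac1n\sum_{i>i_0}E[h(y_i)]=O(k^{-1}\ln k)$, then its expected cost in
the late steps is
\[ P+k^z\Big(\frac z2\ln\frac1t-\frac{z-1}2+o(1)\Big). \]
\end{lemma}

\begin{proof}
We have $(1+y)^{z+1}=O(1+h(y))$ and $|y^z-1|=O(\sqrt{h(y)}+h(y))$.  Since
$\varepsilon_i\leq1/(kt)$ in late steps, the error terms in
(\ref{eq:step}) contribute $O(k^{z+1}/(kt)^2)=o(k^z)$.  The second term
of (\ref{eq:step}) contributes
\[ \frac{k^z}{2n}\sum_{i>i_0}
   E\Big[y_i^z\Big(z(1-py_i)\Big(\frac ni-1\Big)+1\Big)\Big]. \]
Dropping $py_i$ changes this by $O(pk^z/t)$, which vanishes as
$n\rightarrow\infty$.  Replacing $y_i^z$ by 1 then changes it by
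$O(k^zt^{-1}\sqrt{k^{-1}\ln k})=o(k^z)$.  What is left tends to
$\frac12k^z\int_t^1(z/s-z+1)\,ds$, which gives the claim.
\qquad\end{proof}

\subsection{Analysis of the Early Steps}
In the early steps we amortize against the constant price $k^z$.  By
Lemma~\ref{lem:rank} in Appendix A,
\[ \hat g_i(x)=E\big[[r_i]_z\,\big|\,x_i=x\big]
   =[x]_z\frac{[n+1]_z}{[i+1]_z}. \]
Call an early item {\em cheap} if $\hat g_i(x_i)\leq k^z$.  Let $S$ be
the number of cheap items, and let
$D=\sum_{i\leq i_0}E(k^z-\hat g_i(x_i))^+$.

\begin{lemma}\label{lem:early}
We have $E(S-kt)^2=O(kt)$ and
\[ \frac D{k^z}=\frac{zkt}{z+1}-\frac z2\ln(kt)+\frac{1-\ln2\pi}2
   -\frac{\alpha_z}z+o(1). \]
\end{lemma}

\begin{proof}
Put $t_x=[x]_z^{1/z}/k$, so that $t_X=t$.  For fixed $k$, cheap items
have bounded $x_i$, and have $i/n$ bounded away from zero.  As
$n\rightarrow\infty$, Riemann sums therefore give
\begin{align*}
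 E[S]&\rightarrow\sum_{x=1}^X\int_{t_x}^t\frac{ds}s
   =\frac1z\sum_{x=1}^X\ln\frac{[X]_z}{[x]_z}=:N,\\
 \frac D{k^z}&\rightarrow\sum_{x=1}^X\int_{t_x}^t
   \Big(1-\frac{t_x^z}{s^z}\Big)\frac{ds}s
   =N-\frac1z\sum_{x=1}^X\Big(1-\frac{[x]_z}{[X]_z}\Big)
   =N-\frac{X-1}{z+1}.
\end{align*}
The last step uses $\sum_{x\leq X}[x]_z=[X]_z(X+z)/(z+1)$.  Next,
(\ref{eq:stirling}), Stirling's formula, and the definition of
$\alpha_z$ give
\begin{align*}
 X\ln[X]_z&=zX\ln X+\frac{z(z-1)}2+o(1),\\
 \sum_{x=1}^X\ln[x]_z&=z\Big(X\ln X-X+\frac{\ln(2\pi X)}2\Big)
   +\frac{z(z-1)}2\ln X+\alpha_z+o(1).
\end{align*}
Since $X=kt-(z-1)/2+o(1)$, it follows that
\[ N=kt-\frac z2\ln(kt)-\frac{\ln2\pi}2-\frac{\alpha_z}z+o(1),\qquad
   \frac{X-1}{z+1}=\frac{kt}{z+1}-\frac12+o(1). \]
This proves the formula for $D$.  Finally, $S$ is a sum of independent
indicators with mean $kt+O(\ln k)$, so $E(S-kt)^2=O(kt)$.
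\qquad\end{proof}

\subsection{The Optimal Cost}
We now join the two parts.

\begin{theorem}\label{thm:limit}
For every $z\geq1$, as $k\rightarrow\infty$,
\[ R_z(k)=\frac{k^{z+1}}{z+1}+zk^z\ln k+(\gamma_z+o(1))k^z,\qquad
   \gamma_z=\kappa_z+\frac{\alpha_z}z+\frac{\ln2\pi-z}2 . \]
\end{theorem}

\begin{proof}
For a threshold algorithm, let $F$ be its expected cost in the early
steps, and let $K\in\{0,\ldots,k\}$ be the number of selections owed
after them.  Put $q=k(1-t)$ and $\Phi(K)=q\,h(d_K/q)+d_K-K$.  We will
compare $F$ and $P$ with
\[ F^*=k^z(k-E[K])-D,\qquad
   P^*=\frac{E[c_K]}{(1-t)^z}
      =k^z\Big(E[K]-\frac{zq}{z+1}+E[\Phi(K)]\Big). \]
The last equality follows from the definition of $h$.  By
Lemma~\ref{lem:early},
\begin{multline}\label{eq:total}
 \frac{F^*+P^*}{k^z}+\frac z2\ln\frac1t-\frac{z-1}2\\
 =\frac k{z+1}+\frac z2\ln k+\gamma_z-\kappa_z+E[\Phi(K)]+o(1).
\end{multline}

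\begin{description}
\item[Lower bound.]
Take an optimal deterministic threshold algorithm.  The quota gives
$\frac1n\sum_iE[y_i]=1$.  By (\ref{eq:crude}) and
Theorem~\ref{thm:main},
\[ \frac1n\sum_{i=1}^nE[h(y_i)]\leq\frac{R_z(n,k)}{k^{z+1}}-\frac1{z+1}
   =O\Big(\frac{\ln k}k\Big). \]
So Lemma~\ref{lem:late} applies.  It also follows that
$\frac1n\sum_{i\leq i_0}E[y_i^z]=o(1)$.  Hence, by (\ref{eq:rising}),
\[ F\geq\sum_{i\leq i_0}E[\hat g_i(x_i)I_i]-o(k^z)\geq F^*-o(k^z). \]

Since $I_i=\one\{\xi_i\leq py_i\}$, we can write (\ref{eq:P}) as
$P=n^z\sum_{i>i_0}E[\xi_i^zI_i]$.  In the late steps the algorithm
selects $K$ of the numbers $\xi_i$ on-line, so
$P\geq n^zE[W(n-i_0,K)]$.  By Lemma~\ref{lem:W}, applied to each of the
finitely many values of $K$, this is $P^*+o(1)$.

If $K\geq q-k^{3/4}$, then $K\sim k$, and
$\Phi(K)\geq d_K-K=\frac z2\ln k+\kappa_z+o(1)$.  Otherwise
$q-d_K\geq k^{3/4}-O(\ln k)$, and (\ref{eq:h}) gives
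$\Phi(K)=\Omega(\sqrt k)$.  In both cases
$\Phi(K)\geq\frac z2\ln k+\kappa_z-o(1)$.  The lower bound now follows
from Lemma~\ref{lem:late} and (\ref{eq:total}).

\item[Upper bound.]
In the early steps, select every cheap item until the quota is met, so
that $K=(k-S)^+$.  In the late steps, run an optimal strategy for
$W(n-i_0,K)$ on the numbers $\xi_i$.  This strategy selects when
$\xi_i\leq b_i$, where $b_i$ depends only on $i$ and the number owed.
So we have a threshold algorithm, and (\ref{eq:round}) holds in the late
steps.

By (\ref{eq:rising}), $F\leq k^zE[S]-D=F^*+k^zE(S-k)^+$.  Since
$(S-k)^+\leq(S-kt)^2/q$, Lemma~\ref{lem:early} gives $F\leq F^*+o(k^z)$.

For a late step put $\beta_i=b_i/p$.  By Lemma~\ref{lem:W},
\[ pk^z\sum_{i>i_0}\frac{E[\beta_i^{z+1}]}{z+1}=n^zE[W(n-i_0,K)]
   =P^*+o(1)=O(k^{z+1}). \]
By (\ref{eq:round}) and Taylor's theorem,
\[ E[y_i^{z+1}]=E[\beta_i^{z+1}]
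   +O\big(\varepsilon_i^2E[(1+\beta_i)^{z-1}]\big). \]
Summing gives $P=P^*+O(k^{z+1}/(kt)^2)=P^*+o(k^z)$.

The ratio $d_K/q$ is bounded, and $|d_K-q|\leq|S-kt|+O(\ln k)$.  Hence
$qE[h(d_K/q)]=O(t)=o(1)$ by (\ref{eq:h}) and Lemma~\ref{lem:early}.  As
$d_K-K\leq d_k-k$, we conclude that
$E[\Phi(K)]\leq\frac z2\ln k+\kappa_z+o(1)$.

Finally, $\sum_{i>i_0}pE[y_i]=E[K]$, so
\begin{align*}
 \frac1n\sum_{i>i_0}E[h(y_i)]
  &=\frac P{k^{z+1}}-\frac{E[K]}k+\frac z{z+1}\cdot\frac{n-i_0}n\\
  &=\frac{E[\Phi(K)]+o(1)}k=O\Big(\frac{\ln k}k\Big).
\end{align*}
Thus Lemma~\ref{lem:late} applies, and (\ref{eq:total}) gives the upper
bound.
\end{description}
Both bounds hold for all large $n$, and therefore hold for $R_z(k)$.
\qquad\end{proof}

For $z=1$ we have $\alpha_1=0$ and $d_K=1+(1+d_{K-1}^2)^{1/2}$.
Numerical evaluation gives $\kappa_1\approx0.646$ and
$\gamma_1\approx1.065$.

\section{Conclusion}
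We have determined the penalty for selecting $k$ items on-line when the
cost is the sum of the $z$th powers of their ranks.  It is
$z(1-k/n)k^z\ln k+O(k^z)$ for all $n$ and $k$, and a single algorithm
achieves this for every $z\geq1$.  For very long sequences we also found
the coefficient of $k^z$, using an algorithm that depends on $z$.

Two questions remain.  One is to find the coefficient of $k^z$ when
$k/n$ tends to a positive limit.  The other is whether a vector of
martingale prices gives equally sharp results when several quotas must
be met at once.

\Appendix

\section{Proof of the Cost of a Step}
This appendix proves Lemma~\ref{lem:step}.  We begin with a known
identity.  Its case $w=1$ is the expected-rank formula used by Kao and
Tate~\cite{kt}, whose argument we follow; see~\cite{robbins} for the use
of higher rising factorials.

\begin{lemma}\label{lem:rank}
For every real $w>-1$,
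$\ E\big[[r_i]_w\,\big|\,x_i=x\big]=[x]_w[n+1]_w/[i+1]_w$.
\end{lemma}

\begin{proof}
Suppose that an item has rank $\rho$ among the first $j$.  The next
arrival raises this rank by one with probability $\rho/(j+1)$, and
otherwise leaves it alone.  Since $[\rho+1]_w=[\rho]_w(1+w/\rho)$, the
expectation of $[\rho]_w$ is multiplied by
$1+w/(j+1)=[j+2]_w/[j+1]_w$.  Now take the product over
$j=i,\ldots,n-1$.
\qquad\end{proof}

We also use the standard expansion, for fixed $w>-1$ and all $x\geq1$,
\begin{equation}\label{eq:stirling}
 \ln[x]_w=w\ln x+\frac{w(w-1)}{2x}+O_w(x^{-2}).
\end{equation}

{\em Proof of Lemma~\ref{lem:step}}.
The case $m=0$ is trivial, so let $m\geq1$ and put $u=nm/i=ky$.  We have
$\sum_{x\leq m}[x]_w=[m]_{w+1}/(w+1)$ and $i[i+1]_w=[i]_{w+1}$.  Thus
Lemma~\ref{lem:rank} and (\ref{eq:stirling}) give
\begin{align}
 nE\big[[r_i]_w\one\{x_i\leq m\}\big]
  &=\frac{[m]_{w+1}[n]_{w+1}}{(w+1)[i]_{w+1}}\notag\\
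  &=u^{w+1}\Big(\frac1{w+1}
    +\frac w2\Big(\frac1m-\frac1i+\frac1n\Big)+O_w(m^{-2})\Big).
    \label{eq:moment}
\end{align}
For $z>1$, (\ref{eq:stirling}) also gives
\[ r^z=[r]_z-\frac{z(z-1)}2[r]_{z-1}+O([r]_{z-2}), \]
while for $z=1$ we have $r=[r]_1$.  Apply (\ref{eq:moment}) to each term.
Since $u/m=n/i\geq1$, the result is
\[ nC_i(m)=\frac{u^{z+1}}{z+1}
   +\frac z2u^{z+1}\Big(\frac1m-\frac1i+\frac1n\Big)
   -\frac{z-1}2u^z+O\Big(u^{z-1}\frac{n^2}{i^2}\Big). \]
Here $u(1/m-1/i+1/n)=(1-py)(n/i-1)+1$ and $n/i=k\varepsilon_i$.
Dividing by $k^{z+1}$ gives (\ref{eq:step}).

The upper bound in (\ref{eq:crude}) follows from (\ref{eq:step}), since
$1/k\leq\varepsilon_i\leq y$.  For the lower bound, $r_i$ is uniform on
$\{1,\ldots,n\}$ and the event $x_i\leq m$ has probability $py$, so
$C_i(m)\geq\int_0^{py}(ns)^zds=pk^zy^{z+1}/(z+1)$.

Finally, $[r]_z\geq r^z$ because $\ln\Gamma$ is convex and $z\geq1$,
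and $[r]_z-r^z=O([r]_{z-1})$ by (\ref{eq:stirling}).  Applying
(\ref{eq:moment}) with $w=z-1$ proves (\ref{eq:rising}).
\qquad\endproof

\end{document}
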